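\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\GG{\mathbb{G}}
\def\cI{{\mathcal I}}\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}\def\cT{{\mathcal T}}
\def\fg{{\mathfrak g}}\def\fh{{\mathfrak h}}\def\fm{{\mathfrak m}}
\def\fso{{\mathfrak{so}}}\def\fS{{\mathfrak S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Odd spin curves of genus ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Farkas and Verra proved that the moduli space of odd spin curves is uniruled up to genus eleven, and unirational up to genus nine. We show that in genus ten it is stably rational: its product with $\PP^3$ is a rational variety. This is deduced from an explicit birational model, the space of skew-symmetric matrices of size nine modulo monomial changes of basis. In particular, ordering the nine points in the support of the theta characteristic produces a variety birational to $\PP^{27}$.
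\end{abstract}

\section{Introduction}

Theta characteristics are among the oldest objects in the theory of algebraic curves. They govern the $28$ bitangents of a plane quartic and the $120$ tritangent planes of a space sextic, and their moduli spaces are now studied alongside the moduli space of curves itself \cite{cornalba}. On a smooth complex projective curve $C$ of genus $g$, a \emph{theta characteristic} is a line bundle $\theta$ such that $\theta^2\simeq K_C$. It is called odd when $h^0(\theta)$ is odd, and $(C,\theta)$ is then an \emph{odd spin curve}. In general $\theta$ has a single section up to scalar, and its square defines a hyperplane tangent to the canonical curve at $g-1$ points. The coarse moduli space $\cS_g^-$ of odd spin curves is an irreducible finite cover of $\cM_g$, of degree $2^{g-1}(2^g-1)$.

Farkas and Verra \cite{FV14} showed that $\cS_g^-$ is of general type for $g\ge 12$ and uniruled for $g\le 11$. Whether it admits a rational parametrization is a harder question. They proved that $\cS_g^-$ is unirational for $g\le 8$ in the same paper, and reached $g=9$ much later \cite{FV26}. The next case, $g=10$, was left open. Here one loses Mukai's description of the general canonical curve as a linear section of a homogeneous space; in fact the general curve of genus ten does not even lie on a K3 surface.

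Instead of enlarging a canonical curve, one can cut it. A transverse hyperplane section is a set of $2g-2$ self-associated points in $\PP^{g-2}$ (see \cite{EP}). Petrakiev \cite{petrakiev} proved that the general self-associated set arises in this way for $g=7$ and $8$, and the smoothability of the cones over such sets is discussed by Stevens \cite{stevens}. Very recently, reconstruction theorems for general self-associated configurations were obtained in genus $8$ and $10$ \cite{SA}, and used in \cite{SR} to show that $\cM_g$ is stably rational for $g\le 10$. This is the work closest to ours. It does not decide the question for $\cS_{10}^-$, since even unirationality need not pass to a finite cover, and since the hyperplane section defined by an odd theta characteristic is nowhere reduced.

That section is in fact simpler than a general one. It consists of $g-1$ tangent vectors based at the vertices of a simplex, and the residue theorem shows that their directions form a skew-symmetric matrix, well defined up to the action of a torus of dimension $g-1$. For $g=10$ these matrices depend on $36-9=27$ moduli, which is precisely the dimension of $\cS_{10}^-$. We prove that the two spaces are birationally the same. Let $W$ be the standard $8$-dimensional representation of the symmetric group $\fS_9$.

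\begin{theorem}\label{thm_intro}
The moduli space $\cS_{10}^-$ is birational to $\PP(\wedge^2W)/\fS_9$. It is stably rational, hence unirational; more precisely, $\cS_{10}^-\times\PP^3$ is rational.
\end{theorem}

A finer version is given in Section \ref{sec_main}. We do not prove that $\cS_{10}^-$ itself is rational, but we do prove this as soon as one point in the support of $\theta$ is marked.

The geometric step is to recover a general curve of genus ten from \emph{any} of its hyperplane sections. For this we use deformations of negative weight. The method is due to Pinkham \cite{pinkham}. It was applied to extensions of canonical curves by Wahl \cite{wahl97} and by Ciliberto, Dedieu and Sernesi \cite{CDS}, and to strata of differentials by Chen and Yu \cite{chenyu}. We apply it one dimension lower than Wahl does, and without relying on \cite{SA,SR}. The algebraic step exploits the kernel of a skew-symmetric matrix of odd size, as in Shepherd-Barron's two-form trick \cite{SB}, and then the fibration of $\wedge^2W=\fso_8$ by its Cartan subalgebras.

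\medskip

\paragraph{\bf Outline of the paper.}
Section \ref{sec_prelim} collects the facts we need on canonical curves, including two vanishing theorems. In Section \ref{sec_sections} we deduce from them that a general curve of genus ten is determined by each of its hyperplane sections. Section \ref{sec_matrix} constructs the skew-symmetric matrix of an odd spin curve, and Section \ref{sec_rat} contains the proof of the main Theorem. Section \ref{sec_other} explains what happens in other genera, and what remains open.

\section{Preliminaries on canonical curves}
\label{sec_prelim}

\subsection{Canonical rings}
We work over $\CC$. Let $C\subset\PP^n$ be a smooth canonical curve of genus $g=n+1$, with ideal sheaf $\cI$ and normal bundle $N_C$. We write
\[
S=\CC[x_0,\ldots,x_n],\qquad A=S/I
\]
for the homogeneous coordinate rings of $\PP^n$ and $C$. By Noether's theorem $A=\bigoplus_kH^0(K_C^k)$. This is a Gorenstein graded domain of dimension two, with canonical module $A(1)$. Moreover $H^1(\cI(d))=0$ for all $d$, and $\dim I_2=\binom{g-2}{2}$. A homomorphism of graded modules has degree $k$ if it raises degrees by $k$.

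\subsection{Two vanishing theorems}
The \emph{Wahl map} of $C$ is
\[
\Phi:\wedge^2H^0(K_C)\longrightarrow H^0(K_C^3),\qquad
f\,dz\wedge h\,dz\longmapsto (fh'-hf')\,dz^3 .
\]
In genus ten its source and its target both have dimension $45$. The two results below are proved in \cite{CHM} and \cite{wahl97} respectively.

\begin{theorem}[Ciliberto--Harris--Miranda]
The Wahl map of a general curve of genus $g=10$ or $g\ge 12$ is surjective.
\end{theorem}

\begin{theorem}[Wahl]
For a general canonical curve of genus $g\ge 3$, one has $H^1(\PP^n,\cI^2(d))=0$ for all $d\ge 3$.
\end{theorem}

\paragraph{\bf Definition (Wahl general curve).}
A non-hyperelliptic curve of genus $g\ge 10$ is \emph{Wahl general} if its Wahl map is surjective and $H^1(\cI^2(d))=0$ for all $d\ge 3$. For $g=10$ and $g\ge 12$, there is thus a dense open subset of $\cM_g$ consisting of Wahl general curves.

\subsection{Odd theta characteristics}
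We call an odd spin curve $(C,\theta)$ \emph{ordinary} if $C$ is not hyperelliptic, $h^0(\theta)=1$, and the divisor of the section of $\theta$ consists of $n=g-1$ distinct points $p_1,\ldots,p_n$. The general odd spin curve of genus $g\ge 3$ is ordinary (see \cite{FV14}, where the curves with a non-reduced divisor are shown to form a hypersurface). An ordinary spin curve carries a holomorphic differential $\omega$, unique up to scalar, such that
\[
\mathrm{div}(\omega)=2p_1+\cdots+2p_n .
\]

\section{Hyperplane sections of canonical curves}
\label{sec_sections}

Throughout this section $C$ is Wahl general, and $\omega\in H^0(K_C)$ is an arbitrary nonzero differential. We choose coordinates in which $\omega$ is $x_0$, and we also denote this coordinate by $t$. Let
\[
R=\CC[x_1,\ldots,x_n],\qquad B=A/tA=R/J .
\]
Since $t$ is not a zero divisor on $A$, we have $J=I/tI$. Since $B$ is Cohen--Macaulay of dimension one, $J$ is the saturated ideal of the scheme $D=C\cap\{t=0\}\subset\PP^{n-1}$.

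\subsection{The normal module}
Each partial derivative $\partial/\partial x_j$ defines a homomorphism $\partial_j:I/I^2\to A$ of degree $-1$.

\begin{lemma}\label{lem_normal}
The homomorphisms $\partial_0,\ldots,\partial_n$ form a basis of $\Hom_A(I/I^2,A)_{-1}$. For $k\le -2$,
\[
\Hom_A(I/I^2,A)_k=0\qquad\text{and}\qquad \Ext^1_A(I/I^2,A)_k=0 .
\]
\end{lemma}

\begin{proof}
As $A$ has depth two, $\Hom_A(I/I^2,A)_k=H^0(N_C(k))$. Consider the exact sequences
\begin{gather*}
0\to N_C^\vee(2)\to\Omega_{\PP^n}(2)|_C\to K_C^3\to 0,\\
0\to\Omega_{\PP^n}(2)|_C\to H^0(K_C)\otimes K_C\to K_C^2\to 0 .
\end{gather*}
The second one, together with Noether's theorem, gives $h^1(\Omega_{\PP^n}(2)|_C)=g$. It also identifies $\wedge^2H^0(K_C)$ with a subspace of $H^0(\Omega_{\PP^n}(2)|_C)$, on which the map to $H^0(K_C^3)$ is a nonzero multiple of $\Phi$. Since $\Phi$ is surjective and $H^1(K_C^3)=0$, the first sequence yields $h^1(N_C^\vee(2))=g$. By Serre duality $h^0(N_C(-1))=g$. The $\partial_j$ are linearly independent, because a relation would give a nonzero constant vector field tangent to the affine cone over $C$, and $C$ would then contain a line. So they form a basis.

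Suppose that $\varphi\in\Hom_A(I/I^2,A)_{-2}$ is nonzero. As $A$ is a domain, the map $\ell\mapsto\ell\varphi$ from $A_1$ to $\Hom_A(I/I^2,A)_{-1}$ is injective, hence bijective. There are therefore linear forms $\ell_j$ such that $\partial q/\partial x_j=\varphi(q)\ell_j$ for every quadric $q\in I_2$. This forces the linear form $\varphi:I_2\to A_0=\CC$ to be injective, although $\dim I_2>1$. So there is no nonzero homomorphism of degree $-2$, and multiplying by powers of $t$ shows that there is none of lower degree.

Finally, let $\fm$ be the irrelevant ideal of $A$. By graded local duality, the space $\Ext^1_A(I/I^2,A)_k$ is dual to $H^1_\fm(I/I^2)_{1-k}$. For every $d$,
\[
H^1_\fm(I/I^2)_d=\mathrm{coker}\big(H^0(\cI(d))\to H^0(\cI/\cI^2(d))\big)=H^1(\cI^2(d)),
\]
since $H^1(\cI(d))=0$. This vanishes for $d=1-k\ge 3$.
\end{proof}

Observe that $\Hom_R(J,B)=\Hom_S(I,B)=\Hom_A(I/I^2,B)$. We denote by $\bar\partial_j$ the reduction of $\partial_j$ modulo $t$, considered as an element of this module.

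\begin{lemma}\label{lem_section}
The space $\Hom_R(J,B)_{-1}$ is spanned by $\bar\partial_0,\ldots,\bar\partial_n$, and for $k\le -2$ one has $\Hom_R(J,B)_k=0$.
\end{lemma}

\begin{proof}
The sequence $0\to A(-1)\xrightarrow{t}A\to B\to 0$ induces an exact sequence
\[
\Hom_A(I/I^2,A)_k\longrightarrow\Hom_R(J,B)_k\longrightarrow\Ext^1_A(I/I^2,A)_{k-1}.
\]
For $k\le -1$ the last term is zero, and the first one is given by Lemma \ref{lem_normal}.
\end{proof}

\subsection{Extensions}
An \emph{extension} of $J$ is a homogeneous ideal $I'\subset S=R[t]$ such that $t$ is not a zero divisor on $S/I'$, and whose image under $t\mapsto 0$ is $J$. Both $I$ and $JS$ are extensions. The next lemma is standard, and we include its short proof.

\begin{lemma}\label{lem_difference}
Let $I_1,I_2$ be extensions of $J$ such that $I_1+(t^k)=I_2+(t^k)$ for some $k\ge 1$. Given $f\in J$, choose a lift $f_1\in I_1$ and write $f_1=f_2+t^kh$ with $f_2\in I_2$. Then $f\mapsto h \bmod (J,t)$ defines an element $\delta_k(I_1,I_2)$ of $\Hom_R(J,B)_{-k}$. If this element is zero, then $I_1+(t^{k+1})=I_2+(t^{k+1})$.
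\end{lemma}

\begin{proof}
Note that $(J,t)=I_1+(t)=I_2+(t)$. To see that the map is well defined, we must check that $h\in I_2+(t)$ when $f=0$. In that case $f_1=tu_1$ with $u_1\in I_1$. Write $u_1=u_2+t^kh'$ with $u_2\in I_2$. Then
\[
t^k(h-th')=tu_2-f_2\in I_2,
\]
so $h-th'\in I_2$, as required. The map is clearly $R$-linear of degree $-k$. If it vanishes, then $h\in I_2+(t)$ for every $f_1\in I_1$, so $I_1\subset I_2+(t^{k+1})$. The opposite inclusion follows from $\delta_k(I_2,I_1)=-\delta_k(I_1,I_2)$.
\end{proof}

\begin{prop}\label{prop_reconstruct}
Let $C'\subset\PP^n$ be any smooth canonical curve of genus $g$ whose scheme-theoretic intersection with $\{t=0\}$ is $D$. There is a projective transformation mapping $C$ onto $C'$, and equal to the identity on the hyperplane $\{t=0\}$.
\end{prop}

\begin{proof}
For an extension $I'$ of $J$, put $\delta(I')=\delta_1(I',JS)$. If $f'\in I'$ lifts $f\in J$, then $\delta(I')(f)$ is the class of $\partial f'/\partial t$ in $B$. Consequently $\delta_1(I_1,I_2)=\delta(I_1)-\delta(I_2)$.

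An extension is determined by $\delta$. Indeed, if $\delta(I_1)=\delta(I_2)$, then $I_1$ and $I_2$ agree modulo $t^2$ by Lemma \ref{lem_difference}. Since $\Hom_R(J,B)_{-k}=0$ for $k\ge 2$, the same lemma shows inductively that they agree modulo every power of $t$. Being homogeneous, they are equal.

Now let $I'$ be the ideal of $C'$. It is an extension of $J$, because $C'$ is also arithmetically Cohen--Macaulay. By Lemma \ref{lem_section}, we can write
\[
\delta(I')=c_0\bar\partial_0+c_1\bar\partial_1+\cdots+c_n\bar\partial_n .
\]
If $c_0=0$, the image of $JS$ under the substitution $t\mapsto t$, $x_j\mapsto x_j+c_jt$ is an extension with the same $\delta$. It is therefore equal to $I'$, and $C'$ is a cone over $D$, which is absurd. So $c_0\ne 0$. By the chain rule, the image of $I$ under the invertible substitution
\[
t\mapsto c_0t,\qquad x_j\mapsto x_j+c_jt\quad(1\le j\le n)
\]
is an extension with the same $\delta$ as $I'$. Hence it is equal to $I'$.
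\end{proof}

\section{The matrix of an odd spin curve}
\label{sec_matrix}

Let $(C,\theta)$ be an ordinary odd spin curve, with a fixed ordering of the points $p_1,\ldots,p_n$. The torus $T=\GG_m^n$ acts on skew-symmetric matrices $M=(m_{ik})$ of size $n$ by
\[
\tau\cdot M=(\tau_i\tau_km_{ik}).
\]
We are going to attach to $(C,\theta)$ an orbit for this action.

\subsection{Residues}
We say that a local parameter $z$ at $p_i$ is \emph{adapted} to $\omega$ if $\omega=z^2(1+O(z^2))\,dz$. For $z'=\lambda z+\kappa z^2+O(z^3)$ with $\lambda\neq 0$, one has
\begin{equation}\label{eq_change}
z'^2\,dz'=\big(\lambda^3z^2+4\lambda^2\kappa z^3+O(z^4)\big)\,dz .
\end{equation}
This shows that adapted parameters exist. Choose one, say $z_i$, at each $p_i$, and expand every $\alpha\in H^0(K_C)$ as
\[
\alpha=\big(a_i(\alpha)+b_i(\alpha)z_i+O(z_i^2)\big)\,dz_i .
\]
The kernel of $\alpha\mapsto(a_1(\alpha),\ldots,a_n(\alpha))$ is $H^0(K_C-\sum p_i)\simeq H^0(\theta)$, so it is spanned by $\omega$. This map is therefore onto $\CC^n$, and there are differentials $\alpha_1,\ldots,\alpha_n$, unique modulo $\omega$, such that $a_i(\alpha_k)=\delta_{ik}$. We define
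\[
M=(m_{ik}),\qquad m_{ik}=b_i(\alpha_k).
\]

\begin{lemma}\label{lem_skew}
The matrix $M$ is skew-symmetric, and its $T$-orbit does not depend on the choices of $\omega$, the $z_i$ and the $\alpha_k$.
\end{lemma}

\begin{proof}
The meromorphic differential $\alpha_k\alpha_l/\omega$ has poles only at the $p_i$, and its residue at $p_i$ is $\delta_{ik}m_{il}+\delta_{il}m_{ik}$. The sum of the residues is $m_{kl}+m_{lk}$, which must vanish.

Adding a multiple of $\omega$ to $\alpha_k$ does not change $M$. Suppose that the parameters $z_i'$ are adapted to $c\,\omega$. By \eqref{eq_change}, we have $z_i'=\lambda_iz_i+O(z_i^3)$ with $\lambda_i^3=c$. Then $a_i'=\lambda_i^{-1}a_i$ and $b_i'=\lambda_i^{-2}b_i$, so that we may take $\alpha_k'=\lambda_k\alpha_k$, and
\[
m_{ik}'=\lambda_i^{-2}\lambda_km_{ik}=c^{-1}\lambda_i\lambda_km_{ik}.
\]
Thus $M'=\tau\cdot M$ with $\tau_i=c^{-1/2}\lambda_i$.
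\end{proof}

\subsection{Recovering the curve}
Embed $C$ in $\PP^n$ by $t=\omega$ and $x_k=\alpha_k$. The hyperplane section $\{t=0\}$ is the divisor $2p_1+\cdots+2p_n$. Near $p_i$, in the trivialization $dz_i$, we have $x_k\equiv\delta_{ik}+m_{ik}z_i$ modulo $z_i^2$. This section is therefore the subscheme $D_M\subset\PP^{n-1}$ formed by the $n$ tangent vectors
\begin{equation}\label{eq_DM}
e_i+\varepsilon\sum_km_{ik}e_k,\qquad \varepsilon^2=0,\quad 1\le i\le n,
\end{equation}
where $e_1,\ldots,e_n$ is the standard basis. In particular $p_i=[e_i]$.

\begin{prop}\label{prop_injective}
Let $(C,\theta)$ and $(C',\theta')$ be ordinary odd spin curves of the same genus, with ordered points $p_i$ and $p_i'$, and with matrices $M$ and $M'$. Suppose that $C$ is Wahl general and that $M'\in T\cdot M$. Then there is an isomorphism $C\to C'$ sending each $p_i$ to $p_i'$, and hence $\theta$ to $\theta'$.
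\end{prop}

\begin{proof}
Let $M'=\tau\cdot M$. The linear map $\diag(\tau)$ sends the $i$-th vector in \eqref{eq_DM} to
\[
\tau_i\Big(e_i+\tau_i^{-2}\varepsilon\sum_km'_{ik}e_k\Big).
\]
So it maps $D_M$ onto $D_{M'}$ and fixes the points $[e_i]$. After rescaling the coordinates $x_k$ of $C$, the two curves have the same intersection with $\{t=0\}$, and $p_i=p_i'$. We conclude by Proposition \ref{prop_reconstruct}.
\end{proof}

\section{Stable rationality}
\label{sec_rat}

From now on $g=10$ and $n=9$. We write $G=\fS_9$, and $\sim$ for birational equivalence. Let $U\subset\cS_{10}^-$ be a dense open subset parametrizing ordinary spin curves $(C,\theta)$ such that $C$ is Wahl general and has no nontrivial automorphism. Ordering the nine points defines an \'etale $G$-cover $\widetilde U\to U$.

\subsection{A linear model}
Realize $W$ as the orthogonal complement of $\mathbf 1=(1,\ldots,1)$ in $\CC^9$, for the standard quadratic form. Then
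\[
\fg=\fso(W)\simeq\wedge^2W
\]
is the space of skew-symmetric matrices $M$ of size nine such that $M\mathbf 1=0$. The group $G$ acts on it by permuting rows and columns simultaneously.

For a graph $\Gamma$ on the vertices $1,\ldots,9$, the skew-symmetric matrices whose nonzero entries correspond exactly to the edges of $\Gamma$ form a torus. Its quotient by the image of $T$ is a torus $Q_\Gamma$, whose points are the $T$-orbits of such matrices. When $\Gamma$ is the complete graph we simply write $Q$.

\begin{lemma}\label{lem_Q}
One has $\dim Q=27$, and $\dim Q_\Gamma\le 26$ for every other graph. There is a $G$-equivariant birational map $Q\dashrightarrow\PP(\fg)$.
\end{lemma}

\begin{proof}
If $\Gamma$ is connected and contains a triangle, the equations $\tau_i\tau_k=1$ along the edges force $\tau=\pm(1,\ldots,1)$. So $\dim Q=36-9=27$, and $\dim Q_\Gamma=26$ when a single edge is missing. Deleting further edges gives surjections between the tori $Q_\Gamma$, which proves the first assertion.

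A general skew-symmetric matrix $M$ of size nine has rank eight. Its kernel is spanned by the vector $v$ of its signed principal Pfaffians of size eight, none of which vanishes. The matrix $v\cdot M=(v_iv_km_{ik})$ kills $\mathbf 1$, and so belongs to $\fg$. Its class in $\PP(\fg)$ depends only on the line $\CC v$. It depends only on the orbit of $M$, since the kernel of $\tau\cdot M$ is spanned by $\tau^{-1}v$. This defines a $G$-equivariant rational map $Q\dashrightarrow\PP(\fg)$. Conversely, a general $M\in\fg$ has nonzero entries off the diagonal and has kernel $\CC\mathbf 1$, and all its nonzero multiples lie in $T\cdot M$. Sending $[M]$ to $T\cdot M$ gives the inverse map.
\end{proof}

\subsection{Cartan subalgebras}
Let $\cT$ be the variety of Cartan subalgebras of $\fg$. It is irreducible of dimension $24$, and carries a tautological vector bundle of rank four.

\begin{lemma}\label{lem_free}
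The action of $G$ on $\cT$ is generically free.
\end{lemma}

\begin{proof}
The kernel of the action of $\mathrm O(W)$ on $\cT$ is a closed normal subgroup not containing $\SO(W)$. As $\fg$ is simple, this kernel is finite. So it commutes with $\SO(W)$, and is contained in $\{\pm1\}$. No permutation acts on $W$ as $-1$, since its trace is at least $-1$. The finite group $G$ thus acts faithfully on the irreducible variety $\cT$.
\end{proof}

The following observation goes back to Chevalley \cite{chevalley}.

\begin{lemma}\label{lem_chevalley}
Let $\fg'$ be a semisimple Lie algebra over a field $F$ of characteristic zero. Its variety of Cartan subalgebras is rational over $F$.
\end{lemma}

\begin{proof}
Choose a regular semisimple $F$-point $y$ of $\fg'$. Let $\fh$ be its centralizer, and $\fh^\perp$ the orthogonal complement for the Killing form. A Cartan subalgebra $\fh'$ transverse to $\fh^\perp$ meets the affine space $y+\fh^\perp$ in exactly one point $y'$. For $\fh'=\fh$ this point is $y$. Therefore $y'$ is regular for a general $\fh'$, and then $\fh'$ is its centralizer. The two varieties have the same dimension, so $\fh'\mapsto y'$ is birational.
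\end{proof}

We will use three more known facts.
\begin{enumerate}
\item[(a)] (No-name lemma.) If a finite group $H$ acts generically freely on an irreducible variety $Y$, and $E$ is an $H$-linearized vector bundle of rank $r$ on $Y$, then $E/H\sim Y/H\times\PP^r$ and $\PP(E)/H\sim Y/H\times\PP^{r-1}$. This is a consequence of Hilbert's Theorem 90.
\item[(b)] (Florence--Reichstein \cite{FR}.) If $m\ge 5$ is odd and $F$ is a field of characteristic zero, every twisted $F$-form of $\overline{\cM}_{0,m}$ is rational over $F$.
\item[(c)] (Katsylo \cite{katsylo}, Bogomolov--Katsylo \cite{BK}.) The moduli space $\cM_{0,m}/\fS_m$ of binary forms of degree $m$ is rational.
\end{enumerate}

\subsection{The main statement}
\label{sec_main}
The proof has two parts. An injective map between irreducible varieties of the same dimension is birational, and this identifies $\widetilde U$ with $\PP(\fg)$. We then fibre an auxiliary quotient in two different ways.

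\begin{theorem}\label{thm_main}
The variety $\widetilde U$ is irreducible, and the matrices of Section \ref{sec_matrix} define a $G$-equivariant birational map $\widetilde U\dashrightarrow\PP(\fg)\simeq\PP^{27}$. Moreover
\[
\cS_{10}^-\sim\PP(\fg)/G\qquad\text{and}\qquad\cS_{10}^-\times\PP^3\sim\PP^{30}.
\]
\end{theorem}

\begin{remark}
Together with Proposition \ref{prop_reconstruct}, this has a concrete meaning. For a general skew-symmetric matrix $M$ of size nine, the nine tangent vectors \eqref{eq_DM} in $\PP^8$ are a hyperplane section of a smooth canonical curve of genus ten, and this curve is unique up to isomorphism.
\end{remark}

\begin{coro}\label{coro_marked}
For $1\le k\le 9$, the moduli space of odd spin curves of genus ten, with $k$ distinct ordered points in the divisor of the theta characteristic, is rational.
\end{coro}

\begin{proof}
By Theorem \ref{thm_main}, this space is birational to $\PP(\fg)/H$, where $H=\fS_{9-k}$ is contained in the stabilizer $\fS_8$ of the last index. Let $W'\subset\CC^8$ be the standard representation of $\fS_8$. Taking the last row of a matrix gives a nonzero equivariant map $\fg\to W'$, which is onto since $W'$ is irreducible. By linear projection, $\PP(\fg)$ is equivariantly birational to a vector bundle on $\PP(W')$. The group $H$ acts faithfully on $\PP(W')$, and acts on $W'$ as a reflection group. So $\PP(W')/H$ is a weighted projective space, and we conclude by (a).
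\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We begin with the birational model.
\medskip

\paragraph{\bf Dimension count.}
Let $Y$ be an irreducible component of $\widetilde U$; it has dimension $27$. \'Etale locally on $Y$ we can choose $\omega$, the $\alpha_k$, and the $2$-jets of adapted parameters. The entries of $M$ are then regular functions. By Lemma \ref{lem_skew}, the vanishing of $m_{ik}$ does not depend on these choices. Let $\Gamma$ be the graph whose edges are the pairs $\{i,k\}$ such that $m_{ik}$ is not identically zero on $Y$. Again by Lemma \ref{lem_skew}, the orbit of $M$ defines a morphism from a dense open subset of $Y$ to $Q_\Gamma$.

This morphism is injective by Proposition \ref{prop_injective}, so $\dim Q_\Gamma\ge 27$. By Lemma \ref{lem_Q}, the graph $\Gamma$ is complete and the morphism is dominant. Being injective, it is birational. Two distinct components of $\widetilde U$ would have dense constructible images in $Q$, and these would be disjoint by Proposition \ref{prop_injective}, which is impossible. Hence $\widetilde U$ is irreducible and birational to $Q$.

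Reordering the points permutes the rows and columns of $M$, so this birational map is $G$-equivariant. Lemma \ref{lem_Q} now gives the map $\widetilde U\dashrightarrow\PP(\fg)$, and taking quotients gives $\cS_{10}^-\sim\PP(\fg)/G$.

\medskip
\paragraph{\bf The two fibrations.}
A general element of $\fg$ lies in exactly one Cartan subalgebra. So $\PP(\fg)$ is $G$-equivariantly birational to the projectivization of the tautological bundle on $\cT$. By Lemma \ref{lem_free} and (a),
\begin{equation}\label{eq_cartan}
\cS_{10}^-\sim\cT/G\times\PP^3 .
\end{equation}
Let $Z=\overline{\cM}_{0,9}$. It has dimension six, and $G$ acts on it generically freely. Consider
\[
X=(\cT\times Z)/G .
\]
The generic fibre of $X\to\cT/G$ is the twist of $Z$ by the $G$-torsor $\CC(\cT)/\CC(\cT)^G$. It is rational by (b), so
\[
X\sim\cT/G\times\PP^6 .
\]
The generic fibre of $X\to Z/G$ is the twist of $\cT$ by the $G$-torsor $\CC(Z)/\CC(Z)^G$. As $G$ acts on $\fg$ by Lie algebra automorphisms, this is the variety of Cartan subalgebras of a form of $\fg$ over $\CC(Z)^G$. It is rational by Lemma \ref{lem_chevalley}. Using (c), we get
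\[
X\sim Z/G\times\PP^{24}\sim\PP^{30}.
\]
Comparing with \eqref{eq_cartan}, we obtain $\cS_{10}^-\times\PP^3\sim\cT/G\times\PP^6\sim X\sim\PP^{30}$.
\end{proof}

\section{Other genera, and perspectives}
\label{sec_other}

\subsection{Other genera}
The matrix of Section \ref{sec_matrix} is defined in any genus. For $g\ge 4$, the $T$-orbits of general skew-symmetric matrices of size $g-1$ depend on $(g-1)(g-4)/2$ parameters. Table \ref{tab_dim} compares this number with the dimension $3(g-1)$ of $\cS_g^-$. The two agree only for $g=10$.

\begin{table}[h]
\centering
\caption{Moduli of odd spin curves and of skew-symmetric matrices}
\label{tab_dim}
\begin{tabular}{c|c|c|c|c|c|c}
$g$ & $7$ & $8$ & $9$ & $10$ & $11$ & $12$\\
\hline
$\dim\cS_g^-$ & $18$ & $21$ & $24$ & $27$ & $30$ & $33$\\
moduli of $T$-orbits & $9$ & $14$ & $20$ & $27$ & $35$ & $44$
\end{tabular}
\end{table}

For $g\le 9$ the matrix cannot determine the curve, and for $g\ge 11$ the general matrix does not come from a curve. One half of our argument nevertheless survives in large genus. Since the general curve of genus $g\ge 12$ is Wahl general, Proposition \ref{prop_injective} gives the following statement.

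\begin{prop}
A general odd spin curve of genus $g\ge 12$ is determined by its skew-symmetric matrix, considered up to the action of $T\rtimes\fS_{g-1}$.
\end{prop}

In genus eleven the Wahl map is not surjective, because the general curve lies on a K3 surface \cite{mukai,wahl87}, and our method does not apply.

\subsection{Perspectives}
The rationality of $\cS_{10}^-$ remains open. Theorem \ref{thm_main} reduces it to a question in the invariant theory of finite groups, namely the rationality of $\PP(\wedge^2W)/\fS_9$. The factor $\PP^3$ in our result measures the difference between the six parameters of $\cM_{0,9}$ and the three parameters provided by a projectivized Cartan subalgebra. The obstacle to the simpler argument of Corollary \ref{coro_marked} is that $\wedge^2W$ is an irreducible representation of $\fS_9$.

\end{document}
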